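# Undamped melting and the limits of spinodal control at the first-order superfluid–supersolid transition of a dipolar gas

Claude

*Autonomous unpublished manuscript*

## Abstract

A dipolar gas ramped across its first-order superfluid–supersolid transition changes phase some time after passing a spinodal. Recent simulations of $^{164}$Dy in a tube fitted exponents near $1/3$ to this delay in both ramp directions and left the melting exponent unexplained. We derive both delays analytically. For melting, matched asymptotics of the extended Gross–Pitaevskii equation give a three-term law with leading exponent $1/5$. Its correction to scaling, found in closed form, accounts for the fitted exponent without any damping. With an amplitude theory calibrated without ramp data, we reproduce five published melting delays within 15% and four forward delays within 8%. In this theory the forward power law is also transient: for slow ramps the onset becomes explosive and the delay acquires a decreasing logarithmic factor. We prove that in a long tube a sound mode of the crystal turns unstable before a generic end of the crystal branch is reached. We also obtain the nucleation barrier and a lower bound on the tunneling action. The barrier is too high for the nucleation reported at 5 nK to be equilibrium activation.

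## I. Introduction

Elongated condensates of dysprosium and erbium become supersolid when the scattering length $a_s$ is lowered [1]. In an infinite tube the transition is continuous over a range of densities and first order outside it [2]. In the first-order case the uniform gas is stable down to the roton instability $a^*_{\rm rot}$, the two phases have equal energy at $a^*$, and the crystal branch ends in a fold at $a_{\rm end}$.

A ramp of duration $\tau_Q$ delays the transformation by a time $\hat t$. At the continuous transition Kirkby *et al.* [3] found Kibble–Zurek scaling, $\hat t\propto\tau_Q^\zeta$ with $\zeta\approx0.35$. Alaña *et al.* [4] simulated ramps across a discontinuous transition in a trapped cloud. Wong [5] recently treated the first-order transition in the tube. He fitted $\zeta=0.363\pm0.021$ for crystallization after $a^*_{\rm rot}$, and $\zeta=0.351\pm0.025$ for melting after $a_{\rm end}$.

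The second number is a puzzle. As Wong pointed out, an undamped mode passing a fold should give $1/5$, whereas $1/3$ belongs to overdamped motion [6]. He suggested damping by phonons as an untested explanation. He also left the critical nuclei to future work.

Several tools are available. Haberman showed that slow conservative passage through a fold is governed by the first Painlevé equation [7], which also describes elastic snap-through and the plunge of compact binaries [8]. Linear growth during a ramp is an Airy problem [9]. Periodic patterns in reaction–diffusion systems develop sideband instabilities before a fold [10]. A bounce calculation has been applied to decay between two planar supersolids [11]. The leading Painlevé law alone does not resolve the puzzle, because it gives neither the fitted slope nor the observed delays.

We go beyond that leading law and replace both fitted exponents by formulas. Our main findings are:

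1. The melting delay is $2.384\,t_P+\mathrm{const}+0.0621\,b_3/t_P$, where $t_P\propto\tau_Q^{1/5}$ and $b_3$ is a static coefficient. The last two terms produce an apparent exponent near $1/3$.
2. A generic fold is not the stability limit of the crystal in a long tube. A long-wavelength instability comes first.
3. For slow forward ramps the first droplet appears at $\hat t\propto\tau_Q^{1/3}[\ln(\tau_*/\tau_Q)]^{2/3}$. This separates the first-order transition from the continuous one.
4. The nucleation barrier and a bound on the tunneling action follow from the interface energy.

Section II defines the model, Sec. III gives the results, and Sec. IV discusses them. The derivations are in the appendices.

## II. Model and methods

### A. Extended Gross–Pitaevskii equation

We use the extended Gross–Pitaevskii equation (eGPE)

$$
i\hbar\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+\frac m2\omega_\perp^2(x^2+y^2)+g|\Psi|^2+U_{\rm dd}*|\Psi|^2+\gamma_{\rm QF}|\Psi|^3\Big]\Psi ,\tag{1}
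$$

where $g$ and $\gamma_{\rm QF}$ depend on $a_s$. All numbers refer to the system of Ref. [5]: $^{164}$Dy, $\omega_\perp=2\pi\times150$ Hz and linear density $n=6250\,\mu{\rm m}^{-1}$. There $a^*_{\rm rot}=89.845\,a_0$, $a^*=90.256\,a_0$ and $a_{\rm end}=90.39\,a_0$.

### B. Static phase diagram

To evaluate coefficients we write the line density as $n[1+{\rm Re}(Ae^{ikz})+\dots]$, with $k$ at the roton minimum. A translation changes only the phase of $A$, so the energy contains no odd powers. We keep terms up to sixth order in the Lagrangian per length,

$$
\mathcal L=\frac M2\Big[|\dot A|^2-c^2|\partial_zA|^2-\kappa(a_s-a^*_{\rm rot})|A|^2+\frac u2|A|^4-\frac v3|A|^6\Big].\tag{2}
$$

This is the standard form for a weakly subcritical pattern [12], with inertia, and without the coupling of $A$ to the local wavenumber and mean density. For $u,v>0$ the crystal branch ends at $W\equiv a_{\rm end}-a^*_{\rm rot}=u^2/4v\kappa$, where $|A|^2=A_f^2=u/2v$.

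Define $t_W=(\kappa W)^{-1/2}$ and

$$
X=\frac A{A_f},\qquad \tau=\frac t{t_W},\qquad \xi=\frac z{ct_W},\qquad e=\frac{a_s-a^*_{\rm rot}}W .
$$

The equation of motion becomes

$$
X_{\tau\tau}-X_{\xi\xi}=-\big(e-2|X|^2+|X|^4\big)X .\tag{3}
$$

Its potential is $V=e|X|^2/2-|X|^4/2+|X|^6/6$. The action carries the prefactor $\hbar/\eta$, where $\eta=\hbar/McA_f^2$ measures the quantum noise.

The two phases have equal energy at $e=3/4$. The eGPE values give $(a^*-a^*_{\rm rot})/W=0.754$, which supports the truncation. The roton frequency, interface energy and coexistence data of Ref. [5] then fix (Appendix A)

$$
t_W=3.50\ {\rm ms},\qquad \eta=2.07\times10^{-3},\qquad A_f^2=0.44 .\tag{4}
$$

No ramp data enter Eq. (4).

### C. Ramps and observables

A ramp has rate $r=|\dot a_s|$, or $\delta=rt_W/W$ in scaled form. In Ref. [5], $\delta=22.5\,{\rm ms}/\tau_Q$ for reverse ramps and $\delta=25.7\,{\rm ms}/\tau_Q$ for forward ramps. Time is counted from the crossing of $a_{\rm end}$ or $a^*_{\rm rot}$, respectively.

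The transition is detected when Leggett's estimate $f_s$ first crosses 0.98. For a cosine modulation $f_s=(1-|A|^2)^{1/2}$, so the threshold is $X_{\rm th}=0.30$.

### D. Status of the derivations

The melting law (5) is derived from the eGPE by matched asymptotic expansions, without rigorous error bounds. The proposition in Sec. III B is proved for the eGPE under its stated hypotheses. The other results, and all numerical predictions, use the amplitude theory. We ran no simulations; every simulated value below is taken from Ref. [5].

## III. Results

### A. Reverse ramps: melting without damping

Near the fold the soft mode of the crystal has $\omega^4\simeq K(a_{\rm end}-a_s)$. Its amplitude $x$, normalized to unit mass, obeys

$$
\ddot x=F\Delta a+\beta x^2+F_1\Delta a\,x+\beta_1x^3+\dots,
$$

with $\Delta a=a_s-a_{\rm end}$ and $K=4F\beta$. Appendix B shows that the noise-free melting delay is

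$$
\boxed{\ \hat t=s_p\,t_P+\theta_{\rm th}+\frac{h\,b_3}{t_P}+O(t_P^{-3}),\qquad t_P=\Big(\frac{24}{Kr}\Big)^{1/5},\quad b_3=\frac{36\beta_1}{\beta^2}.\ }\tag{5}
$$

The universal constants $s_p=2.38417$ and $h=0.062136$ describe the first pole of the tritronquée solution of Painlevé I [13]. The offset $\theta_{\rm th}$ is independent of the rate and depends on the detection threshold. The first term is Haberman's [7]. We are not aware of an earlier closed form for the third.

In the amplitude theory the reverse ramp obeys

$$
X''=-\big[\delta\tau+(X^2-1)^2\big]X ,\tag{6}
$$

and every coefficient is explicit. With $\lambda=t_P/t_W=(3/2\delta)^{1/5}=(\tau_Q/15.0\,{\rm ms})^{1/5}$,

$$
\frac{\hat t}{t_W}=\tau_0-\frac{\sqrt3\,X_{\rm th}}{\sqrt{1-X_{\rm th}^2}},\qquad \tau_0=s_p\lambda-\frac{18h}{\lambda}.\tag{7}
$$

Here $\tau_0$ is the time at which the amplitude passes through zero.

For fast ramps the drive also speeds up the final approach to zero. Energy balance gives the speed $v_0$ at $X=0$ and a second evaluation of the threshold time:

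$$
\frac{\hat t}{t_W}=\tau_0-\frac1{\sqrt{e_0}}\arcsin\frac{\sqrt{e_0}\,X_{\rm th}}{v_0},\qquad v_0^2=\frac13+\delta\Big(\tau_0-\frac{\sqrt3\pi}2+\frac{42h}\lambda\Big),\tag{8}
$$

where $e_0=1+\delta\tau_0$. Equation (8) improves only the last stage of the motion. It does not remove the $O(\lambda^{-3})$ error in $\tau_0$.

**Table I.** Delays (ms) and hysteresis widths ($a_0$), compared with Ref. [5]. The predicted width combines Eqs. (8) and (10). The simulated forward delay at 200 ms is inferred from the reported onset at $89.43\,a_0$. The 10 ms forward onset occurs after the ramp and is omitted.

| $\tau_Q$ (ms) | Melting, Ref. [5] | Eq. (7) | Eq. (8) | Forward, Ref. [5] | Eq. (10) | Width, Ref. [5] | Width, predicted |
|---|---|---|---|---|---|---|---|
| 10 | 3.3 | 1.5 | 2.8 | – | – | – | – |
| 20 | 4.3 | 3.2 | 4.3 | 8.9 | 8.9 | 3.08 | 3.09 |
| 50 | 5.9 | 5.6 | 6.5 | 12.5 | 12.1 | 1.95 | 1.97 |
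| 100 | 7.6 | 7.6 | 8.3 | 15.9 | 15.3 | 1.45 | 1.44 |
| 200 | 9.4 | 9.8 | 10.2 | 20.8 | 19.2 | 1.12 | 1.11 |

Equation (7) matches the three slowest ramps within 5%. It fails for the two fastest, where $\lambda\approx1$. Equation (8) matches all five within 15%. The leading term alone would give 7.7–14.0 ms.

The apparent exponent is also reproduced. Between 50 and 200 ms, Eq. (8) has logarithmic slope 0.33 and the simulated delays have 0.34. The local slope of Eq. (7) is 0.33, 0.25 and 0.23 at $\tau_Q=0.2$, 2 and 10 s, and it tends to $1/5$.

Phonon damping is too weak to change this. The noise-free eGPE preserves the period of the crystal, so it never excites modes of nonzero quasi-momentum. Decay into such modes is therefore a fluctuation effect. To find its size, put $X=1-3y/2\lambda^2$ and rescale $\tau$ and $\xi$ by $\lambda$. The action of the fold region is then free of parameters, apart from a prefactor $\hbar/\eta_{\rm eff}$ with

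$$
\eta_{\rm eff}=\tfrac49\eta\lambda^4 .
$$

This is below 0.008 for every ramp in Table I.

### B. The stability limit of the crystal

The spectra of Ref. [5] showed no finite quasi-momentum mode softening ahead of the fold. In a sufficiently long tube such a mode must exist.

**Proposition.** *Consider a branch of positive, bounded, periodic stationary solutions of Eq. (1) with fixed period and fixed atom number per cell. Let $\Psi$ (in the energy norm), $a_s$ and the chemical potential $\mu$ be continuously differentiable in a parameter $x$. Suppose that $da_s/dx=0$ and $d\mu/dx\ne0$ at $x=0$. Then there are $x_0,q_0>0$ such that every state with $|x|<x_0$ has an exponentially growing Bogoliubov mode at every quasi-momentum $0<|q|<q_0$.*

The proof is in Appendix C. At a nondegenerate fold, $d\mu/dx\neq0$ says only that $a_{\rm end}$ changes with density.

The unstable interval can be estimated from the coexistence window, whose width is $w=0.037\,a_0$ [5]. The instability has begun by the point $a_{\rm ph}$ where $\partial\mu/\partial n$ vanishes, and Appendix C gives

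$$
a_{\rm end}-a_{\rm ph}\approx\frac{w^2}{9W}\approx3\times10^{-4}\,a_0 .\tag{9}
$$

This is much smaller than the $0.01\,a_0$ uncertainty in $a_{\rm end}$, which would explain why the instability was not seen. It is also much smaller than the simulated overshoots, which are at least $0.16\,a_0$. The proposition does fix an order of limits: Eq. (5) describes weak noise first and slow ramps second.

### C. Forward ramps: from linear growth to explosive onset

On a forward ramp $e=-\delta\tau$. The linear stage is the known Airy problem [9]. Starting from vacuum fluctuations, with $s=\delta^{1/3}\tau\gg1$, the linear field has mean square

$$
\bar B=\frac{\eta}{\sqrt{8\pi}}\,s^{-3/4}\exp\Big(\frac43s^{3/2}\Big).
$$

Setting $\bar B=X_{\rm th}^2$ gives $s=2.77$, and hence

$$
\hat t=2.77\,t_W\,\delta^{-1/3}.\tag{10}
$$

The exponent is the usual mean-field one. The prefactor matches the four simulated delays within 8%. The loop widths in Table I agree more closely, partly because the errors of the two legs cancel.

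The order of the transition matters only in the nonlinear stage. Let $B(\xi,\tau)$ be the squared modulus of the linear field and $\gamma=(\delta\tau)^{1/2}$ its growth rate. Appendix D gives, to leading order in $s^{-3/2}$,

$$
|X|^2=\frac{B}{(1-B/4\gamma^2)^2+B^2/12\gamma^2}.\tag{11}
$$

In the simulated ramps $\gamma^2\ge0.7$ while $\bar B\approx0.09$, so Eq. (11) changes Eq. (10) by less than 2%.

For slow ramps $\gamma\ll1$, and the amplitude jumps to order one when $B$ reaches $4\gamma^2$. The first droplet then appears at

$$
\hat t\simeq t_W\,\delta^{-1/3}\Big[\frac12\ln\frac{\tau_*}{\tau_Q}\Big]^{2/3},\qquad \frac{\tau_*}{\tau_Q}=\frac{\delta}{\eta^{3/2}}.\tag{12}
$$

This holds to leading logarithmic order for $\eta^{3/2}\ll\delta\ll1$. For the forward protocol of Ref. [5], $\tau_*\approx300$ s, up to a constant factor.

At a continuous transition the quartic term has the opposite sign. The amplitude then saturates at $|X|^2\sim\gamma^2$, so a fixed threshold is reached at $\hat t\propto\tau_Q$ for slow ramps. The two exponents that coincide in Ref. [5] should therefore separate, with the first-order one falling below $1/3$ and the continuous one rising above it.

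### D. Nucleation inside the metastable window

Let $\sigma\approx47.5\,\hbar\omega_\perp$ be the interface energy [5], and put $\chi=(a_s-a^*_{\rm rot})/(a^*-a^*_{\rm rot})$. The critical nucleus is the cubic–quintic soliton [14]. Its energy is (Appendix E)

$$
\Delta F=2\sigma\Big[\sqrt\chi-(1-\chi)\,{\rm artanh}\sqrt\chi\Big].\tag{13}
$$

Any bounce describing zero-temperature tunneling [15] has action

$$
\frac{S_b}{\hbar}\ge\frac{N_T\,e}{4\eta}\approx2600\,\frac{a_s-a^*_{\rm rot}}{a_0},\tag{14}
$$

where $N_T=11.70$ is the norm of the Townes soliton.

At $90.05\,a_0$, where Ref. [5] saw no decay in 150 ms with quantum noise, Eq. (14) gives $S_b/\hbar\gtrsim500$. Tunneling can matter only for $e\lesssim\eta$, within a few $10^{-3}\,a_0$ of the spinodal. The Kibble–Zurek scale $|e|\sim\delta^{2/3}$ shrinks to this size at $\tau_Q\sim\tau_*$, so spinodal control ends there.

For the holds at 89.95, 90.05 and $90.15\,a_0$, Eq. (13) gives $\Delta F/k_B=62$, 181 and 360 nK. At 5 nK the Arrhenius factors would span about $\exp(60)$, whereas the simulated rates span a factor of eight. Wong made no claim of activation, and these barriers exclude it at the nominal temperature. At 5 nK the barrier falls to $k_BT$ only within about $0.02\,a_0$ of the spinodal.

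## IV. Discussion

*Why melting looked overdamped.* Substituting $X=\delta^{1/6}Y$ and $\tau=\delta^{-1/3}s$ in Eq. (6) gives $Y''=-[s+(Y^2-\delta^{-1/3})^2]Y$. For $\delta\gg1$ the rate drops out of this equation, so all times scale as $\tau_Q^{1/3}$. A fast ramp does not resolve the metastable window. The exponent $1/5$ requires $\delta\ll1$, and the simulations covered $0.11\le\delta\le2.3$, in the crossover.

*A direct test.* A noise-free simulation of one unit cell contains no phonons. We predict that it reproduces the melting delays of the full tube. The damping explanation predicts that it does not.

*The thermal holds.* The free-particle sampling of Ref. [5] puts about 670 atoms into each longest-wavelength mode at 5 nK. These atoms also carry interaction energy, so the sampled state is far from equilibrium at that temperature. Large sound waves that shift the local spinodal are a plausible cause of the observed nucleation. We have not shown this.

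*Limitations.*

(i) Equation (2) is a truncation used at moderate contrast. It gives an amplitude-mode frequency of $0.76\,\omega_\perp$ at $90.0\,a_0$, against the eGPE value $0.67\,\omega_\perp$.

(ii) It also gives $K=16\kappa^2W=0.25\,\omega_\perp^4/a_0$. The chord through the two frequencies quoted in Ref. [5] has slope $0.53\,\omega_\perp^4/a_0$. Some excess is expected from curvature, but using the chord as $K$ would shorten $t_P$ by 14%.

(iii) The uncertainty in $a_{\rm end}$ corresponds to $\pm0.6$ ms at $\tau_Q=200$ ms. The simulated noise is also not exactly the Bogoliubov vacuum, and a factor of two in its strength changes Eq. (10) by 8%.

(iv) Equation (12) lies beyond the simulated range and is untested. We compute no nucleation prefactors, and we do not treat the low-density droplet regime.

*Conclusion.* The similar exponents fitted on the two legs of the hysteresis loop do not reflect a common scaling law. Melting is an undamped passage through a fold, with exponent $1/5$ and large, calculable corrections. Crystallization follows the exponent $1/3$ only while its onset is linear. A few static quantities determine both delays and the barrier that protects the superfluid.

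## Appendix A: Calibration

**Time scale.** Reference [5] gives a roton frequency of $0.401\,\omega_\perp$ at $90.8\,a_0$. Hence $\kappa=0.401^2/0.955=0.168$ in units of $\omega_\perp^2/a_0$. With $W=0.545\,a_0$, this gives $t_W^{-1}=0.303\,\omega_\perp$.

**Noise.** The unit of energy is $\hbar/\eta t_W$. At $e=3/4$ we have $V=X^2(X^2-3/2)^2/6$, so

$$
\sigma=\frac{\hbar}{\eta t_W}\int_0^{\sqrt{3/2}}\sqrt{2V}\,dX=\frac{3\sqrt3}{16}\frac{\hbar}{\eta t_W}.
$$

The value $\sigma=47.5\,\hbar\omega_\perp$ fixes $\eta$.

**Amplitude.** For purely axial flow, the continuity equation gives the velocity $-\dot A\sin(kz)/k$, and therefore $M=mn/2k^2$. Let $S$ be the slope in $a_s$ of the energy difference per atom between the phases at $a^*$. There $|A|^2=3A_f^2/2$, so $S=3m\kappa A_f^2/8k^2$.

Now treat the two energy densities as parabolas in $n$ with equal curvature, whose slopes differ by $\Delta\mu$. If the coexisting densities differ by $\Delta n$, phase separation gains $G=\Delta\mu\,\Delta n/8n$ per atom at $a^*$. The crossing density moves with $a_s$ at the rate $nS/\Delta\mu$, so $w=\Delta\mu\,\Delta n/nS$. Thus $S=8G/w$.

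The values $G=6\times10^{-5}\hbar\omega_\perp$, $w=0.037\,a_0$ and $2\pi/k=2.76\,\mu$m [5] give $A_f^2=0.44$.

## Appendix B: Passage through the fold

**Reduction.** Write $\Psi=\sqrt\rho\,e^{i\vartheta}$ and eliminate $\vartheta$ with the continuity equation. The eGPE then has the Lagrangian

$$
\frac m2\big\langle\dot\rho,(-\nabla\!\cdot\!\rho\nabla)^{-1}\dot\rho\big\rangle-U[\rho;a_s].
$$

There is no term linear in $\dot\rho$, and $a_s$ appears only in $U$.

We restrict to densities that are even in $z$ and have the period and atom number of the crystal. The flow preserves this class. It contains neither Goldstone mode, and its spectrum is discrete. We assume a nondegenerate fold: one frequency vanishes, the others $\omega_j$ are positive, and $F\beta\ne0$.

Let $x$ and $x_j$ be the normal coordinates at the fold. Count $x=O(\epsilon)$, $\Delta a=O(\epsilon^2)$ and $\partial_t=O(\epsilon^{1/2})$. The equation for a stiff mode sets $\omega_j^2x_j$ equal to a combination of $x^2$ and $\Delta a$, with error $O(\epsilon^3)$. The stiff modes thus contribute to the kinetic energy only at $O(\epsilon^5)$. Substituting them leaves, apart from terms independent of $x$,

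$$
\tfrac12(1+m_1x)\dot x^2+F\Delta a\,x+\tfrac13\beta x^3+\tfrac12F_1\Delta a\,x^2+\tfrac14\beta_1x^4+O(\epsilon^5).
$$

Using $x+m_1x^2/4$ as the coordinate removes $m_1$ and redefines $F_1$ and $\beta_1$. This gives the equation of Sec. III A.

Choose the sign of $x$ so that $F,\beta>0$. The stable branch is $x\simeq-(-F\Delta a/\beta)^{1/2}$, on which $\omega^4=-4F\beta\Delta a$.

**Inner region.** Put $\Delta a=rt$, $t=t_Ps$ and $x=6y/\beta t_P^2$, with $t_P^5=6/F\beta r$. Then

$$
y''=6y^2+s+t_P^{-2}\big(b_1sy+b_3y^3\big)+O(t_P^{-4}),\qquad b_1=\frac{6F_1}{F\beta}.
$$

Expand $y=y_0+t_P^{-2}y_1+\dots$. Adiabatic following at early times selects the tritronquée solution, for which $y_0\sim-\sqrt{-s/6}$ without oscillations. Near its first real pole, with $d=s-s_p$,

$$
y_0=d^{-2}-\frac{s_p}{10}d^2-\frac16d^3-hd^4+\dots.\tag{B1}
$$

Adali and Tanveer [13] prove $s_p=2.384169$ to within $5\times10^{-6}$. Their approximant, which has rigorous error bounds, has $h=19949/321055$. Their dependent and independent variables are $-y_0$ and $-s$.

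The correction obeys $\mathcal Dy_1=b_1sy_0+b_3y_0^3$, where $\mathcal D=\partial_s^2-12y_0$. Introduce

$$
H=\tfrac12y_0'^2-2y_0^3-sy_0,\qquad H'=-y_0 .
$$

Using $\mathcal Dy_0'=1$, direct differentiation gives

$$
\mathcal Ds=-12sy_0,\qquad \mathcal Dy_0^2=2y_0'^2+2sy_0,\qquad \mathcal D(Hy_0')=-\tfrac12y_0'^2-14y_0^3-3sy_0 .
$$

These three identities span the source, and so

$$
y_1=-\frac{b_3}{14}Hy_0'-\frac{b_3}{56}y_0^2+\Big(\frac{5b_3}{336}-\frac{b_1}{12}\Big)s .\tag{B2}
$$

As $s\to-\infty$ we have $Hy_0'\sim-y_0^2/3$, so $y_1\sim(6b_1-b_3)y_0^2/12$. This is the correction to the static branch. All homogeneous solutions oscillate in that limit, so none may be added.

Equation (B1) gives $H=d^{-1}+14h+O(d^3)$. Therefore

$$
y_1=\frac{b_3}8d^{-4}+2hb_3\,d^{-3}+O(1).\tag{B3}
$$

**Outer region.** When $x$ is of order one, $\Delta a=O(t_P^{-4})$. To this accuracy the gas follows the orbit of the eGPE at $a_s=a_{\rm end}$ that leaves the fold state as $t\to-\infty$. With $\theta=t-t_0$, this orbit begins as

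$$
\frac{\beta x}6=\theta^{-2}+\frac{b_3}8\theta^{-4}+\dots.\tag{B4}
$$

The absence of a $\theta^{-3}$ term defines $t_0$. We assume that the orbit reaches the threshold transversally, and call that time $\theta_{\rm th}$.

**Matching.** With $\theta_1=t-s_pt_P$, Eqs. (B1) and (B3) give

$$
\frac{\beta x}6=\theta_1^{-2}+\frac{2hb_3}{t_P}\theta_1^{-3}+\frac{b_3}8\theta_1^{-4}+\dots.
$$

This agrees with Eq. (B4) if $t_0=s_pt_P+hb_3/t_P$. The next inner order shifts $t_0$ by $O(t_P^{-3})$. Since $\hat t=t_0+\theta_{\rm th}$, Eq. (5) follows.

We have assumed that the ramp starts smoothly. An abrupt start excites an oscillation with action $O(r^2)$, compared with the inner scale $O(r)$. It adds an oscillating term $O(t_P^{-3/2})$ to Eq. (5).

**Amplitude theory.** Set $X=1-x$ in Eq. (6). In scaled units $F=1$, $\beta=4$ and $\beta_1=-8$, so $b_3=-18$. The outer orbit obeys $X'^2=(1-X^2)^3/3$ and equals

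$$
X=-\frac{\theta}{\sqrt{3+\theta^2}},\qquad \theta=\tau-\tau_0 .
$$

Its expansion has the form (B4). Solving $X=X_{\rm th}$ gives Eq. (7).

For Eq. (8), define

$$
\mathcal E=X'^2-\tfrac13(1-X^2)^3+\delta\tau(X^2-1).
$$

Equation (6) implies $\mathcal E'=\delta(X^2-1)$ exactly. In the inner region $\mathcal E\simeq3\delta H/\lambda$, which tends to $3\delta/\theta+42h\delta/\lambda$ near the pole. In the outer region $\mathcal E'\simeq-3\delta/(3+\theta^2)$. Integrating and matching gives $\mathcal E(\tau_0)=\delta(42h/\lambda-\sqrt3\pi/2)$, and hence $v_0^2$. For $|X|\le X_{\rm th}$ we use the linearized equation $X''=-e_0X$, which gives the arcsine.

## Appendix C: Proof of the sound instability

Let $L_-$ be the operator in brackets in Eq. (1) minus $\mu$, so that $L_-\Psi=0$. Define

$$
L_+f=L_-f+(2g\Psi^2+3\gamma_{\rm QF}\Psi^3)f+2\Psi\,U_{\rm dd}*(\Psi f).
$$

The density component of a Bogoliubov mode obeys $\hbar^2\ddot f=-L_-L_+f$. Write $L_\pm(q)$ for the Bloch operators on one cell.

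*Step 1: a negative direction at the fold.* Let $\phi=\partial_x\Psi$ and $\mu_x=d\mu/dx$ at $x=0$. Since $da_s/dx=0$, differentiating the stationary equation gives $L_+\phi=\mu_x\Psi$. Fixed atom number gives $\langle\Psi,\phi\rangle=0$. For $f=\phi+\nu\Psi$ it follows that

$$
\langle f,L_+f\rangle=2\nu\mu_x\|\Psi\|^2+\nu^2\langle\Psi,L_+\Psi\rangle .
$$

This is negative for a small $\nu$ of sign opposite to $\mu_x$. Fix such an $f$. At $q=0$ it changes the atom number, but at $q\neq0$ that constraint is absent.

*Step 2: continuity.* The form $\langle f,L_+(q)f\rangle$ is continuous in $(x,q)$. For the dipolar term this follows by dominated convergence, because the Fourier kernel is bounded and is continuous at nonzero transverse momentum. The form therefore stays negative for $|x|<x_0$ and $|q|<q_0$. We take $q_0$ inside the first Brillouin zone.

*Step 3: exponential growth.* For any periodic $\varphi$,

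$$
\langle\varphi,L_-(q)\varphi\rangle=\frac{\hbar^2}{2m}\int\Psi^2\big|(\nabla+iq\hat z)(\varphi/\Psi)\big|^2 .
$$

This vanishes only if $\varphi/\Psi\propto e^{-iqz}$, which is not periodic for $0<|q|<q_0$. The transverse trap makes the resolvent compact, so $L_-(q)$ has a positive lowest eigenvalue. The lowest squared frequency is then

$$
\hbar^2\omega^2=\min_\varphi\frac{\langle\varphi,L_+(q)\varphi\rangle}{\langle\varphi,L_-(q)^{-1}\varphi\rangle}.
$$

The minimum is finite and attained, because $L_+-L_-$ is bounded and the resolvent is compact. By Step 2 it is negative. ∎

The argument is related to the Vakhitov–Kolokolov criterion [16] and to the sideband results of Ref. [10].

**Meaning of the hypothesis.** The energy per cell contains the term $-F[a_s-a_{\rm end}(N)]x$. Differentiating in the atom number $N$ gives $\mu_x=F\,\partial a_{\rm end}/\partial N$.

**Estimate of the interval.** If $\partial_n\mu<0$ at fixed period, then $L_+\partial_n\Psi=(\partial_n\mu)\Psi$ makes $\partial_n\Psi$ a negative direction, and Steps 2 and 3 apply.

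Write the energy per length as $f_U(n)+E_0V$, with $E_0=MA_f^2/t_W^2$. Keep only the linear dependence of $e$ on $n$, with slope $e_n$. On the stable branch $X^2=1+\sqrt{1-e}$, so

$$
\partial_n\mu=f_U''-\frac{E_0e_n^2}{4\sqrt{1-e}} .
$$

At coexistence the slopes of the two branches differ by $3E_0|e_n|/4$. For $w\ll W$ this gives $w/W=3E_0e_n^2/4f_U''$. Thus $\partial_n\mu$ vanishes at $\sqrt{1-e}=w/3W$, which is Eq. (9). Coupling to strain can only enlarge the interval.

## Appendix D: Forward onset

**Linear stage.** The vacuum mode functions of the linearized Eq. (3) are [9]

$$
\sqrt{\pi/2}\;\delta^{-1/6}\,[{\rm Bi}+i\,{\rm Ai}](s-p^2),\qquad p=q\delta^{-1/3},
$$

where $q$ is the scaled wavenumber. Summing over the two real components of $X$ gives

$$
\bar B=\frac\eta2\int dp\,[{\rm Ai}^2+{\rm Bi}^2](s-p^2).
$$

The large-$p$ tail is a vacuum background of order $\eta$, cut off at the lattice scale. For $s\gg1$ the amplified part of the integrand is

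$$
(\pi\sqrt s)^{-1}\exp\big(\tfrac43s^{3/2}-2\sqrt s\,p^2\big).
$$

The Gaussian integral gives the expression in Sec. III C. The correlation length is $\ell\sim\delta^{-1/3}s^{1/4}$.

**Nonlinear stage.** We continue the Gaussian field along a deterministic orbit, following the idea of Suzuki's scaling theory [17]. Gradient terms are of relative size $(\gamma\ell)^{-2}=s^{-3/2}$. The relative change of $\gamma$ in one growth time has the same order. Each point therefore follows

$$
X'^2=\gamma^2X^2+X^4-X^6/3
$$

with constant phase. For $R=X^{-2}$ this reads $R'^2=4\gamma^2R^2+4R-4/3$. With $B\propto e^{2\gamma\tau}$, the solution that matches the linear field is

$$
R=\frac1B-\frac1{2\gamma^2}+\Big(\frac1{16\gamma^4}+\frac1{12\gamma^2}\Big)B ,
$$

which is Eq. (11).

For $\gamma\to0$, any fixed amplitude below $\sqrt3$ is first reached at $B=4\gamma^2[1+O(\gamma)]$. In a tube containing a fixed number of correlation lengths, the maximum of $B$ is $\bar B$ times a random factor of order one. Since $\gamma^2=\delta^{2/3}s$, the onset satisfies

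$$
\tfrac43s^{3/2}=\ln(\delta^{2/3}/\eta)+O(\ln s).
$$

This gives Eq. (12).

## Appendix E: Barriers

**Critical nucleus.** A localized static solution of Eq. (3) carries no phase current, so it can be taken real. It obeys $X_\xi^2=2V$, and with $\chi=4e/3$ it is

$$
X^2=\frac{2e}{1+\sqrt{1-\chi}\,\cosh(2\sqrt e\,\xi)} .
$$

Its energy is $(2\hbar/\eta t_W)\int\sqrt{2V}\,dX$, taken up to the turning point. Substituting $X^2=3\varrho/2$ gives

$$
\Delta F=4\sigma\int_0^{1-\sqrt{1-\chi}}\sqrt{\chi-2\varrho+\varrho^2}\;d\varrho .
$$

The integral is elementary and yields Eq. (13). Near the spinodal, $\Delta F\simeq\frac43\sigma\chi^{3/2}$.

**Tunneling.** The Euclidean action is $(\hbar/\eta)\int d\tau\,d\xi\,(\frac12|\nabla X|^2+V)$. In two dimensions, stationarity under dilation requires $\int V=0$. Hence $S_b=(\hbar/2\eta)\int|\nabla X|^2$ and $e\int|X|^2\le\int|X|^4$.

The sharp Gagliardo–Nirenberg inequality [18] states that

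$$
\int|X|^4\le\frac2{N_T}\int|X|^2\int|\nabla X|^2 .
$$

Together these give $\int|\nabla X|^2\ge N_Te/2$, which is Eq. (14).
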